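# One-dimensional excitonic systems with diagonal Lévy disorder: the linewidth law for all chain lengths and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorption width of an exciton chain with $\alpha$-stable site energies is expected to follow three power laws, for weak, intermediate and strong disorder. We prove this law for the unsmoothed full width at half maximum, with constants independent of chain length and disorder strength, whenever $\alpha_*<\alpha\le2$, where $\alpha_*=\sqrt6/2-1\approx0.2247$. The rescaled spectrum converges uniformly in each regime, and also in the finite-size crossover between weak and intermediate disorder. For $\alpha<\alpha_*$ the uniform law is false: a monomer cut off at the end of the chain produces a narrow line that outgrows the J-band. Truncating the tails at a fixed energy leaves the limiting line shape unchanged for every $\alpha$.

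## 1 Introduction

In a molecular aggregate an optical excitation is shared by many monomers, so its energy samples many random site energies. Gaussian disorder is thereby averaged out and the absorption line narrows [1, 2]. Eisfeld *et al.* [3] showed that the effect depends on the stability index $\alpha$ of the disorder, and turns into broadening for $\alpha<1$.

Möbius *et al.* [4] extended this picture to chains of finite length $N$. For disorder of scale $\sigma$, in units of the coupling, they obtained widths proportional to $\sigma N^{1/\alpha-1}$, $\sigma^{2\alpha/(1+\alpha)}$ and $\sigma$ in three successive regimes. The middle law rests on a comparison of energy scales, checked by simulation, and ignores outliers and higher exciton states. Outliers cut the chain into segments with lines of their own. Whether these lines destroy the law has been debated [5, 6].

Exact line shapes are known for Cauchy disorder [7] and for Gaussian white noise on the infinite line [8]. Lévy white noise has been studied through its density of states and Lyapunov exponent [9, 10], and band-edge scaling limits of light-tailed chains have been proved [11]. Smoothness of the density of states is known for chains at fixed disorder [12], and for correlated stable disorder at strong coupling [13]. These results do not control a half-maximum width as $\sigma\to0$. For that one must exclude narrow peaks of small weight, at all energies and for all $N$.

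Here we prove such an estimate, covering both narrowing and broadening, and find the index at which it fails. The method trades part of the disorder for absorption. We use Lloyd's identity [7] for $\alpha\le1$, and the complex translation of Gaussian variables, as in [14], for $\alpha>1$.

Section 2 defines the model and section 3 states the results. Section 4 proves the main estimate. Section 5 treats the individual regimes, segmentation and truncation. Section 6 concludes.

## 2 The model

### 2.1 The Hamiltonian

We set the nearest-neighbour coupling to $-1$ and measure energies from the lower band edge:
$$(Hu)_x=(2+D_x)u_x-u_{x-1}-u_{x+1},\qquad 1\le x\le N,\quad u_0=u_{N+1}=0 .$$
The disorder-free operator $H_0$ has eigenvalues $E_j=2-2\cos\frac{\pi j}{N+1}$ and eigenvectors $\psi_j(x)=\sqrt{\frac2{N+1}}\sin\frac{\pi jx}{N+1}$.

### 2.2 The disorder distributions

The $D_x$ are independent, with $\mathbb E e^{isD_x}=e^{-|\sigma s|^\alpha}$ and density $p_\sigma$. Its full width at half maximum (FWHM) is $\Delta_{\rm mon}\propto\sigma$. Define
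$$r_t=\sigma t^{1/\alpha},\qquad w_t=r_t/t,\qquad \ell=\sigma^{-\alpha/(1+\alpha)},\qquad \varepsilon=\ell^{-2}.$$
Thus $r_t$ is the scale of a sum of $t$ site energies, and $r_\ell=1/\ell$. Up to a constant, $\ell$ is the length $N^*$ of [4]. The predicted width is
$$w=w_{n_*},\qquad n_*=\min\{N,\max(1,\ell)\}.$$

We use standard facts on stable laws [15]. For $\alpha<2$, $\mathbb P(|D_x|>y)\asymp(\sigma/y)^\alpha$ when $y\ge\sigma$. Positive stable variables have power tails with their own index, and all negative moments. Constants in $\lesssim$ and $\asymp$ may depend on $\alpha$ and on moment orders, but not on $N$, $\sigma$ or the energy.

### 2.3 The absorption spectrum

Let $\mathbf 1=(1,\dots,1)$. The averaged absorption per monomer is the probability density $A$ defined by
$$\mathcal G(z)=\frac1N\,\mathbb E\langle\mathbf 1,(H-z)^{-1}\mathbf 1\rangle=\int\frac{A(E)\,dE}{E-z}.$$
As in [4], $\Delta_{\rm agg}$ is the length of the component of $\{A>\frac12\max A\}$ containing a global maximum. In case of a tie, any choice may be made. Always
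$$\Delta_{\rm agg}\le 2/\max A. \tag{1}$$

## 3 The three regimes

Let $\alpha_*=\sqrt6/2-1$ be the positive root of $2\alpha^2+4\alpha-1$.

**Theorem 1.**

(a) *Let $\alpha_*<\alpha\le2$. There are $c,C,\gamma>0$, depending only on $\alpha$, such that for all $N\ge1$ and $\sigma>0$ the function $\hat A(x)=wA(wx)$ obeys*
$$|\hat A(x)-\hat A(x')|\le C|x-x'|^\gamma\qquad(|x-x'|\le1), \tag{2}$$
*and*
$$c\,w\le\Delta_{\rm agg}\le C\,w. \tag{3}$$

(b) *Let $0<\alpha<\alpha_*$ and $N=\lceil L\ell\rceil$, with $L>0$ fixed. As $\sigma\to0$,*
$$\Delta_{\rm agg}/w=O\big(\sigma^{(1-4\alpha-2\alpha^2)/(1+\alpha)}\big)\to0 .$$

To describe the line shapes, let $Z$ be the Lévy process with $\mathbb Ee^{isZ(1)}=e^{-|s|^\alpha}$. Let $\mathcal H_L=-d^2/dx^2+Z'$ on $[0,L]$, defined by the form $\int|u'|^2-\int Z(|u|^2)'$ on $H^1_0$ [16]. Let $\nu_L$ be its averaged spectral measure in the constant state $L^{-1/2}$.

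**Theorem 2.** *Let $\alpha_*<\alpha\le2$.*

(i) *Weak disorder. Put $f_j=N^{-1}\langle\mathbf 1,\psi_j\rangle^2$ and $g_j=(\sum_x|\psi_j(x)|^{2\alpha})^{1/\alpha}$. If $N/\ell\to0$, then*
$$\sup_E\,w\Big|A(E)-\sum_jf_j\,p_{\sigma g_j}(E-E_j)\Big|\to0 .$$
*If also $N\to\infty$, then*
$$\frac{\Delta_{\rm agg}}{\Delta_{\rm mon}}\sim2\Big[\frac{\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha+1)}\Big]^{1/\alpha}N^{1/\alpha-1}.$$

(ii) *Crossover and intermediate disorder. The measures $\nu_L$ and $\nu_\infty=\lim_{L\to\infty}\nu_L$ have continuous probability densities $\Phi_L$. If $\sigma\to0$ and $N/\ell\to L\in(0,\infty]$, then*
$$\sup_x|\varepsilon A(\varepsilon x)-\Phi_L(x)|\to0 .$$

(iii) *Strong disorder. If $\sigma\to\infty$, then $\sup_E\sigma|A(E)-p_\sigma(E-2)|\to0$ and $\Delta_{\rm agg}/\Delta_{\rm mon}\to1$, uniformly in $N$.*

Part (ii) determines the prefactor that was adjusted by hand in [4]. If $\Phi_L$ has a unique maximum and crosses its half-maximum level strictly, then $\Delta_{\rm agg}/\varepsilon$ converges to the FWHM of $\Phi_L$. In general, let $M=\max\Phi_L$ and consider only components containing a maximum. All limit points then lie between the length of the shortest component of $\{\Phi_L>M/2\}$ and that of the longest component of $\{\Phi_L\ge M/2\}$.

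## 4 Analytical estimates

This section proves (2) by bounding $\mathcal G'(E+i\eta)$. We first take $\sigma\le\sigma_0$, a small constant, and $-n_*^{-2}\le E\le4+n_*^{-2}$. The other cases are treated in section 4.5.

Write $E=2-2\cos k$. Put $\kappa=|\sin k|$ inside the band and $\kappa=0$ outside it, and set
$$\beta_t=\min(t,1/\kappa),\qquad n(E)=\lceil\max\{\ell,(\kappa/\sigma)^\alpha\}\rceil,\qquad n=\min\{N,n(E)\}.$$
The free solution $\phi(j)=\sin kj/\sin k$ satisfies $\max_{0\le j<t}|\phi(j)|\asymp\beta_t$ for $2\le t\le n$. Moreover,
$$\beta_tr_t\lesssim\min\{(t/n)^{1/\alpha},(t/\ell)^{1+1/\alpha}\}\quad(t\le n),\qquad \beta_tr_t\asymp1\quad(t\asymp n(E)). \tag{4}$$
We divide the chain into *blocks* with lengths in $[n,2n)$. Let $\omega=w$ for $\alpha\le1$ and $\omega=w_n$ for $\alpha>1$, so that $\omega\le w_n$. We take $0<\eta\le\omega$.

### 4.1 Disorder as absorption

Write $D_j=Y_j\xi_j$, with independent factors and $Y_j>0$.

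- For $\alpha\le1$, take $\xi_j$ standard Cauchy and $\mathbb Ee^{-sY_j}=e^{-(\sigma s)^\alpha}$. Set $D'_j=0$, $h_j=Y_j$, $W_j=1$ and $\theta=1$.
- For $\alpha>1$, take $\xi_j$ standard normal and $\mathbb Ee^{-s^2Y_j^2/2}=e^{-|\sigma s|^\alpha}$. With $\theta\in(0,1]$ to be fixed later, set
$$\vartheta_j=\theta\min(1,Y_j/r_n),\qquad D'_j=D_j,\qquad h_j=\vartheta_jY_j,\qquad W_j=e^{i\vartheta_j\xi_j+\vartheta_j^2/2}.$$

We make this replacement on a set $I$ of sites, and keep $D'_j=D_j$, $h_j=0$ elsewhere. If $\Psi$ is bounded and holomorphic on $\{\operatorname{Im}D_j\le0\text{ for all }j\}$, then
$$\mathbb E\Psi(D)=\mathbb E\Big[\prod_{j\in I}W_j\;\Psi(D'-ih)\Big]. \tag{5}$$
Indeed, condition on $Y$. For $\alpha\le1$, (5) is Poisson's formula. For $\alpha>1$, it is the contour shift $\xi_j\to\xi_j-i\vartheta_j$. Since $\mathbb E\min(1,Y_j^2/r_n^2)\lesssim1/n$, the weight $W_B=\prod_{j\in B}|W_j|$ of a block satisfies
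$$\mathbb EW_B^q\le e^{C_q\theta^2}. \tag{6}$$

The typical absorption on $t\le n$ sites is $a_t=r_t$ for $\alpha\le1$, and $a_t=\theta r_t^2/r_n$ for $\alpha>1$. Write $h(U)=\sum_{j\in U}h_j$. If $U\subset I$ and $|U|\asymp t$, then
$$\mathbb E\,(a_t/h(U))^m\lesssim1\qquad\text{for every }m>0. \tag{7}$$
For $\alpha\le1$, $h(U)$ is itself positive stable. For $\alpha>1$, use $h(U)\ge a_t\min(1,r_t^{-2}\sum_UY_j^2)$, where the sum is positive stable.

Below, $K=H_0+D'-ih-E-i\eta$. The dissipation of a vector $u$ on a set $J$ is $Q_J=\sum_{j\in J}(h_j+\eta)|u_j|^2$.

### 4.2 Dissipation controls the amplitude

**Lemma 3.** *Let $J\subset I$ be an interval of $t$ sites, $2\le t\le n$, with endpoint $x$ and adjacent site $x'\in J$. There is an event, "$J$ is transparent", depending only on the interior sites of $J$, with*
$$\mathbb P(J\text{ is not transparent})\lesssim\begin{cases}(\beta_tr_t)^{2\alpha},&\alpha\le1,\\ (t/n)^3,&\alpha>1.\end{cases}\tag{8}$$
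*There is also a variable $\rho_J$, depending only on the sites of $J$, such that $a_t\rho_J$ has bounded moments of every order. If $J$ is transparent and $Ku=F$, then*
$$|u_x|\lesssim(\rho_JQ_J)^{1/2}+\beta_t\sum_J|F_j|. \tag{9}$$
*If in addition $F=0$ on $J$, then*
$$|\operatorname{Im}\bar u_xu_{x'}|\lesssim\rho_JQ_J/\beta_t. \tag{10}$$
*The constants do not depend on $\theta$.*

*Proof.* Take $x$ to be the left endpoint. Give the two-dimensional space of free solutions at energy $E$ the norm $\|f\|=\max_J|f|$.

*Free solutions are spread out.* We have $f(y)=2\cos(kj)f(y\pm j)-f(y\pm2j)$, and $|\cos kj|\lesssim1$ for $j\le n$. Choose $y$ where $|f|$ is maximal, and the direction in which $J$ is longer. For each $j\le(t-1)/4$, one of the two values on the right has modulus at least $c\|f\|$. So $|f|\ge c\|f\|$ on at least $ct$ sites.

Take a $c/2$-net of the unit sphere and decrease $c$. This gives a bounded number of deterministic sets $U_i\subset J$, with $|U_i|\ge ct$, such that each $f$ satisfies $|f|\ge c\|f\|$ on one of them. Define
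$$\rho_J=1/a_t+\max_i1/h(U_i).$$
Its moments are controlled by (7).

*Comparison with a free solution.* Put $d_j=D'_j\,1_{Y_j\le r_t}$ and $e_j=D'_j-d_j$. Let $f_j$ be the free solution that agrees with $u$ at $j$ and $j+1$. At interior sites,
$$f_j=(1+d_j\Pi_j)f_{j-1}-\tilde F_j\,\phi(\cdot-j),\qquad \tilde F_j=F_j+(ih_j+i\eta-e_j)u_j,$$
where $\Pi_jf=f(j)\phi(\cdot-j)$ has norm $\lesssim\beta_t$. Let $M_j=(1+d_j\Pi_j)\cdots(1+d_{x+1}\Pi_{x+1})$. Call $J$ transparent if

- $\|M_j-1\|\le c/2$ for all interior $j$, and
- $\sum_{\rm int}h_j\le(\beta_t^2r_t)^{-1}$ when $\alpha\le1$, or $\sum_{\rm int}s_j\le(\beta_tr_t)^{-2}$ when $\alpha>1$.

Here
$$s_j=\min(Y_j/r_n,\,Y_j^2/r_n^2)+1_{Y_j>r_t}\,\xi_j^2\max(1,Y_j/r_n).$$
For $\alpha>1$ we have $h_j+e_j^2/h_j\le r_ns_j/\theta$. By (4), $\beta_t^2t\eta\lesssim1/r_n\le1/a_t$. In both cases, therefore,
$$\beta_t^2\sum_{\rm int}(h_j+\eta+e_j^2/h_j)\lesssim1/a_t .$$
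Variation of constants and the Cauchy–Schwarz inequality give
$$\max_J|u-f_x|\le\tfrac c2\|f_x\|+C(Q_J/a_t)^{1/2}+C\beta_t\sum_J|F_j| .$$
On the set $U_i$ belonging to $f_x$ there is a site where $|u|^2\le Q_J/h(U_i)$. Hence $\|f_x\|$ is bounded by the right side of (9), which proves (9). The Wronskian identity
$$\operatorname{Im}\overline{f(i)}f(j)=\phi(j-i)\operatorname{Im}\overline{f(x)}f(x+1)$$
then gives (10).

*Probability of transparency.* For $\alpha\le1$, $M_j=1$, and (8) is the tail bound for a positive stable variable of scale at most $r_t$.

For $\alpha>1$, $M_j$ is a martingale, and $\mathbb E|d_j|^m\lesssim r_t^m/t$ for $m\ge2$. Stop it when $\|M_j-1\|$ first exceeds $c/2$. The Burkholder–Rosenthal inequality [17] shows that the first condition fails with probability $\lesssim(\beta_tr_t)^m$, for any $m$.

The part of $\sum s_j$ with $Y_j\le r_n$ has bounded moments of every order. The remaining terms vanish for $\alpha=2$. For $\alpha<2$, each exceeds $y\ge1$ with probability $\lesssim y^{-\alpha}/n$, and has mean $\lesssim1/n$. Truncation at $y$ and Chebyshev's inequality show that their sum exceeds $y$ with probability $\lesssim(t/n)y^{-\alpha}$. Taking $y=\frac12(\beta_tr_t)^{-2}$ and using (4) gives (8). If this $y$ is less than 1, then $t\asymp n$ and (8) is trivial. ∎

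### 4.3 The contribution of short segments

Let $B\subset I$ be a block and $x\in B$. Let $t(x)$ be the largest dyadic $t\in[2,n/2]$ for which some interval $J_x\subset B$ of $t$ sites, with endpoint $x$, is transparent. Put $\rho_x=\rho_{J_x}$. If there is no such $t$, put $t(x)=1$, $J_x=\{x\}$ and $\rho_x=1/h_x$, so that (9) holds trivially. With sums over dyadic $t$, define
$$S_t=\sum_{x\in B:\,t(x)=t}\rho_x,\qquad X_B=\frac1\omega+\frac1n\Big[\sum_t(tS_t)^{1/2}\Big]^2,\qquad R_B=\frac1\omega+\sum_tS_t .$$
These depend only on the sites of $B$.

Suppose $Ku=F$, and let $F_B=\max_B|F|$. Each site lies in at most $2t$ of the intervals $J_x$ of length $t$. Also $n\beta_n\lesssim1/w_n\le1/\omega$. Summing (9) gives
$$\sum_B|u_x|\lesssim(nX_BQ_B)^{1/2}+\frac{nF_B}\omega,\qquad \sum_B|u_x|^2\lesssim R_BQ_B+\frac{nF_B^2}{\omega^2}. \tag{11}$$

**Lemma 4.** *For $\alpha>\alpha_*$ and fixed $\theta$, there are $p>1$ and $p_0>0$ with $\|X_B\|_p\lesssim1/\omega$ and $\|R_B\|_{p_0}\lesssim1/\omega$. For $\alpha>1$ one can take $p=3$ and $p_0>3/2$.*

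*Proof.* The largest scale, $t\asymp n$, contributes $\lesssim1/w_n$. At any smaller scale, $t(x)=t$ forces every available interval of length $2t$ with endpoint $x$ to be non-transparent. At least one such interval is available. By Hölder's inequality, for any $p'>p\ge1$,
$$\|\rho_x1_{t(x)=t}\|_p\lesssim a_t^{-1}\,\mathbb P(t(x)=t)^{1/p'} .$$

*Case $\alpha>1$.* By (8), $\|S_t\|_p\lesssim w_n^{-1}(t/n)^{3/p'-2/\alpha}$. This is summable over dyadic $t$ if $p'<3\alpha/2$, which gives the claim for $R_B$. For $X_B$ there is an additional factor $t/n$, and $1+3/p'-2/\alpha>0$ for $p'$ slightly above 3.

*Case $\alpha\le1$.* Put $q_t=(\beta_tr_t)^\alpha$. For the $O(t)$ sites within distance $2t$ of an end of $B$, $\mathbb P(t(x)=t)\lesssim q_t^2$. At every other site, two intervals with disjoint interiors must both fail, so the probability is $\lesssim q_t^4$. Since $q_t\lesssim t/n$, for $p'\le2$ we obtain
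$$\frac tn\|S_t\|_p\lesssim\frac t{nr_t}\big(tq_t^{2/p'}+nq_t^{4/p'}\big)\lesssim\frac tn\,\frac{q_t^{2/p'}}{w_t}.$$
For $t\ge n_*$ this is $\lesssim w^{-1}t/n$. For $t\le n_*$, (4) bounds it by
$$w^{-1}(t/n_*)^{\,2-1/\alpha+2(1+\alpha)/p'} .$$
At $p'=1$ the exponent equals $(2\alpha^2+4\alpha-1)/\alpha$, which is positive precisely for $\alpha>\alpha_*$. Choosing $1<p<p'$ close to 1 makes the square roots summable, and bounds $X_B$.

For $R_B$, cover $B$ by $O(n/t)$ windows of $4t$ sites. If $S_t>0$, one window has total absorption $\gtrsim(\beta_t^2r_t)^{-1}$. Hence $\mathbb P(S_t>0)\lesssim(n/t)q_t^2\lesssim t/n$. For $p_0<1$,
$$\mathbb ES_t^{p_0}\le\mathbb P(S_t>0)^{1-p_0}(\mathbb ES_t)^{p_0}\lesssim w_n^{-p_0}(t/n)^{1-p_0-p_0/\alpha},$$
which is summable for small $p_0$. ∎

### 4.4 Decay along the chain

Let $u=K^{-1}\mathbf 1_{B'}$, for a block $B'\subset I$. The total dissipation is $Q=\operatorname{Im}\langle\mathbf 1_{B'},u\rangle\le\sum_{B'}|u_x|$. The first inequality in (11) therefore gives $Q\lesssim nX_{B'}$.

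To the right of $B'$, the current through a bond equals the dissipation beyond it:
$$T(j)=\operatorname{Im}\bar u_ju_{j+1}=\sum_{i>j}(h_i+\eta)|u_i|^2 .$$
The mirror statement holds on the left.

If there is more than one block, then $n=n(E)$. In each block $C\subset I$, fix an interval $J$ of $t=\lfloor\delta n\rfloor$ sites. Let $\chi_C$ be the indicator that $J$ is transparent and $a_t\rho_J\le C_1$. Choose $\delta$ small and $C_1$ large, and then $\sigma_0$ so small that $t\ge2$. Lemma 3 gives $\mathbb E\chi_C\ge\frac12$, independently of $\theta$.

By (4), $a_t\beta_t\asymp\theta$. So if $\chi_C=1$ and $C\ne B'$, (10) shows that the current entering $C$ is $\lesssim Q_C/\theta$. In other words,
$$T_{\rm out}\le(1-c\theta\chi_C)\,T_{\rm in}. \tag{12}$$
Combine this with (11) and with $\eta\sum_B|u_x|^2\le Q_B$. If $I$ contains $B$, $B'$ and all blocks between them, then
$$\sum_{x\in B}|u_x|^2\lesssim n\min(R_B,\eta^{-1})\,X_{B'}\prod_{C\text{ strictly between}}(1-c\theta\chi_C). \tag{13}$$

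Since $H$ is real and symmetric, with $G=(H-z)^{-1}$ we have
$$\mathcal G'(z)=\frac1N\sum_{B,B',B''}\mathbb E\sum_{x\in B}(G\mathbf 1_{B'})_x(G\mathbf 1_{B''})_x .$$
Apply (5) to each term separately, taking $I$ to be the smallest interval containing its three blocks. Then use the Cauchy–Schwarz inequality and (13).

Every other block $C\subset I$ lies between $B$ and $B'$ or between $B$ and $B''$. By independence and (6), it contributes a factor at most
$$\mathbb E\big[W_C(1-c\theta\chi_C)^{1/2}\big]\le e^{C\theta^2}(1-c\theta/2)^{1/2}.$$
The cost of the shift is quadratic in $\theta$, while the gain is linear. We fix $\theta$ so that this factor is less than one. For $\alpha\le1$ there is no cost. The sums over $B'$ and $B''$ now converge geometrically.

There are at most $N/n$ choices of $B$. Hölder's inequality on the three distinguished blocks, with (6) and Lemma 4, gives for any $p_1>p/(p-1)$
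$$|\mathcal G'(E+i\eta)|\lesssim\omega^{-1}\|\min(R_B,\eta^{-1})\|_{p_1}.$$
For $\alpha>1$ take $p_1=p_0$. For $\alpha\le1$ put $\gamma=p_0/p_1$. The result is
$$|\mathcal G'(E+i\eta)|\lesssim\begin{cases}w_n^{-2},&\alpha>1,\\ w^{-2}(\eta/w)^{\gamma-1},&\alpha_*<\alpha\le1.\end{cases}\tag{14}$$

### 4.5 All energies and disorder strengths

For $\sigma\ge\sigma_0$ and any $E$, take $n=\min(N,2)$ and $\rho_x=1/h_x$. All moments of $wX_B$ and $wR_B$ are bounded. The current through a bond inside $C$ is at most $Q_C/(2\sqrt{h_xh_{x+1}})$, which gives (12). Thus section 4.4 applies and yields $|\mathcal G'|\lesssim w^{-2}$. For $\sigma\le\sigma_0$, Appendix A proves the same bound outside the energy range treated above.

For $\alpha\le1$, these bounds give (2). Indeed, join $E$ to $E'$ by a rectangular path of height $|E-E'|$ and integrate (14).

For $\alpha>1$, they show that $A$ is locally Lipschitz. This already gives (2) when $\sigma\ge\sigma_0$, or when $N\le\ell$, since then $n=N$.

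It remains to consider $N>\ell$ and $\sigma\le\sigma_0$, where $w=\varepsilon$. Because $\kappa^2\le|E|$, the function $\hat A$ has a bounded Lipschitz constant on $(-\infty,3]$. For $y\ge1$ put
$$\bar y=\min(y,\ell^2),\qquad \lambda=\min(N/\ell,\bar y^{\alpha/2}).$$
On $[y/2,2y]$, (14) gives a Lipschitz constant $\Lambda\lesssim\lambda^{2-2/\alpha}\le\bar y^{\alpha-1}$. Apply (B.3) of Appendix B with $t=\lceil2\ell/\sqrt{\bar y}\rceil$. It shows that this interval has weight $m\lesssim\bar y^{-1/2}/\lambda$. A nonnegative Lipschitz function of small weight is small:
$$\hat A(y)\lesssim(m\Lambda)^{1/2}+m/y\lesssim\bar y^{-1/4}.$$
Hence, for $y\ge2$ and $|y-y'|\le1$,
$$|\hat A(y)-\hat A(y')|\lesssim\min\{\bar y^{\alpha-1}|y-y'|,\ \bar y^{-1/4}\}\le|y-y'|^{1/(4\alpha-3)} .$$
This completes the proof of (2).

## 5 Line shapes and widths

Uniformly equicontinuous probability densities that converge weakly to a probability measure converge uniformly. By (2), it therefore suffices to identify weak limits.

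### 5.1 Weak disorder

Let $P_x=\sum_{i\le x}D_i$ and $\Theta=N\max_x|P_x|$. Summation by parts and $\|v\|\lesssim N\|\nabla v\|$ give
$$|\langle v,Dv\rangle|\lesssim\Theta\,\langle v,H_0v\rangle .$$
By Lévy's maximal inequality, $\Theta=O(Nr_N)$ in probability, and $Nr_N=(N/\ell)^{1+1/\alpha}\to0$.

The gaps around $E_j$ are $\gtrsim N^{-2}$. Perturbation theory for forms [18] shows, for fixed $j$, that the eigenvector changes by $O_j(\Theta)$ and that the eigenvalue is
$$E_j+\sum_x\psi_j(x)^2D_x+O_j(\Theta^2/N^2).$$
The sum has density $p_{\sigma g_j}$. The error is $o(w)$ in probability, since $w=r_N/N$.

As $f_j\lesssim j^{-2}$, the lines beyond the first $J$ have total weight $O(1/J)+o(1)$. Also $\sigma g_j\asymp w$ uniformly in $j$. So both spectra in Theorem 2(i) satisfy (2), and they agree asymptotically after smoothing on any fixed multiple of $w$. This proves the uniform statement.

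If $N\to\infty$, then for fixed odd $j$,
$$f_j\to\frac8{\pi^2j^2},\qquad g_jN^{1-1/\alpha}\to2\Big(\int_0^1\sin^{2\alpha}\pi x\,dx\Big)^{1/\alpha}.$$
The lines are separated by much more than $w$, and the first is the tallest. A symmetric stable density decreases strictly away from zero, so the stated FWHM follows.

### 5.2 Crossover and intermediate disorder

The next result needs neither exact stability nor $\alpha>\alpha_*$.

**Proposition 5.** *Let the site energies be independent and identically distributed, with a law depending on $\ell\to\infty$. Suppose $\ell\sum_{j\le\ell}D_j\to Z(1)$ in law, and $N/\ell\to L\in(0,\infty]$. Then the averaged absorption measure, with energies in units of $\varepsilon=\ell^{-2}$, converges weakly to $\nu_L$.*

*Proof.* Fix $\operatorname{Im}\zeta>0$ and let $(H-\varepsilon\zeta)u=\varepsilon\mathbf 1$. The Stieltjes transform in question is $N^{-1}\mathbb E\langle\mathbf 1,u\rangle$, and $\|u\|^2\lesssim N$.

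*Finite $L$.* By Skorokhod's limit and representation theorems [19], we may assume that $\ell P_{\lfloor\ell x\rfloor}\to Z(x)$ boundedly and for almost every $x\le L+1$, almost surely. After rescaling, the recursion (B.1) is an Euler scheme of step $1/\ell$ for
$$u'=Zu+y,\qquad y'=-Zu'-\zeta u-1 .$$
This is the equation $(\mathcal H_L-\zeta)u=1$. Gronwall's inequality gives uniform convergence for initial-value problems. The limiting Dirichlet problem is uniquely solvable, so the Dirichlet solutions converge too. Dominated convergence gives convergence of the Stieltjes transforms.

*Infinite $L$.* Cut the chain into pieces of $\lfloor M\ell\rfloor$ sites and a remainder. Call the resulting operator $H^{\rm cut}$. Tile each piece by intervals of length $\lfloor\delta\ell\rfloor$. Choose $\delta$ so small that a tile is calm, in the sense of Appendix B, with probability at least $\frac12$.

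In each piece, let $\chi$ rise from 0 to 1 in equal smooth steps across the first $m=\lfloor\sqrt M\rfloor$ calm tiles, and fall back across the last $m$. Put $\chi=0$ on the remainder and on pieces with fewer than $2m$ calm tiles. Then
$$(H^{\rm cut}-\varepsilon\zeta)\chi u=\varepsilon\chi+[H_0,\chi]u .$$
The commutator is supported on calm tiles. There (B.2) bounds the gradient of $u$, so
$$\|[H_0,\chi]u\|^2\lesssim\varepsilon^2N/m^2,\qquad \mathbb E\|\mathbf 1-\chi\|^2\lesssim Nm/M+M\ell .$$
It follows that the transforms for $H$ and $H^{\rm cut}$ differ asymptotically by $O(M^{-1/4})$. The latter converges to the transform of $\nu_M$. Letting $M\to\infty$ shows that both limits exist and coincide. Tightness follows from the first inequality in (B.3), with $t$ a small multiple of $\ell$. ∎

Stable disorder satisfies the hypothesis because $\ell r_\ell=1$. Together with (2), this proves Theorem 2(ii).

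### 5.3 Strong disorder and the uniform width law

Since $\|H-2-D\|\le2$, the spectrum of $(H-2)/\sigma$ converges weakly to $p_1$ as $\sigma\to\infty$, uniformly in $N$. This proves Theorem 2(iii).

For (3), we claim that $\max\hat A\ge c$ for all $N$ and $\sigma$. Along any sequence with $\sigma\to0$, a subsequence falls under Theorem 2(i) or (ii), which gives the claim.

If $\sigma$ is bounded below, let $v$ be the indicator of $\{x:|D_x|\le C\sigma\}$. For large $C$ we have $\mathbb E\|\mathbf 1-v\|^2\le N/16$ and $\|Hv\|\le(4+C\sigma)\sqrt N$. So at least three quarters of the weight lies in $|E|\le4(4+C\sigma)\lesssim w$, and the claim again follows.

Now (1) gives the upper bound in (3), and (2) gives the lower bound. This proves Theorem 1(a).

### 5.4 Segmentation caused by outliers

Let $\alpha<\alpha_*$, $N\ge2$ and $\sigma\le\frac12$. The density $A$ is continuous and vanishes at infinity. Indeed, (5) bounds its Fourier transform by the integrable function $\mathbb Ee^{-|t|\min_jY_j}$.

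The event $|D_1|\le\sigma$, $|D_2|\ge1/\sigma$ has probability $\gtrsim\sigma^{2\alpha}$. On it, the first monomer is nearly isolated. The vector $v=\delta_1+\delta_2/D_2$ satisfies $\|(H-2)v\|\le3\sigma$, and therefore
$$\tfrac12\le\langle\mathbf 1,v\rangle\le5\sigma\,\big\|(|H-2|+\sigma)^{-1}\mathbf 1\big\| .$$
Squaring and averaging gives
$$\sigma^{2\alpha}\lesssim\sigma^2N\int\frac{A(E)\,dE}{(|E-2|+\sigma)^2}\le2\sigma N\max A .$$
By (1), $\Delta_{\rm agg}\lesssim N\sigma^{1-2\alpha}$. For $N=\lceil L\ell\rceil$ we have $w\asymp\ell^{-2}$, so
$$\Delta_{\rm agg}/w=O(\ell^3\sigma^{1-2\alpha})=O\big(\sigma^{(1-4\alpha-2\alpha^2)/(1+\alpha)}\big).$$
This proves Theorem 1(b).

The same polynomial governs this lower bound and the upper bound in Lemma 4. Both come from segments at an open end, which need only one outlier to be isolated.

### 5.5 Truncated Lévy distributions

As in [4], condition each site energy on $|D_j|<b$, with $b$ fixed. On $\ell$ sites, the total variation distance to the untruncated law is
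$$\lesssim\ell(\sigma/b)^\alpha=b^{-\alpha}\sigma^{\alpha^2/(1+\alpha)}\to0 .$$
Proposition 5 therefore gives the same $\nu_L$, for every $0<\alpha\le2$.

In particular, smooth both spectra by a Gaussian whose width is any fixed fraction of $\varepsilon$. The truncated and untruncated spectra then converge uniformly to the same curve. At fixed relative resolution, the difference in line shape behind the offset reported in [4] must thus vanish as $\sigma\to0$. At $\alpha=0.3$, the case simulated there, the small parameter is only about $\sigma^{0.07}$. This would explain why the offset appeared constant.

## 6 Conclusions

The three-regime width law holds uniformly in chain length and disorder strength for $\sqrt6/2-1<\alpha\le2$, and fails below this threshold. The valid range contains all four indices simulated in [4]. Within it, outliers can add structure to the spectrum but change the width by at most a bounded factor. At weak disorder, the entire finite-size crossover is described by one family of curves $\Phi_L$.

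Several questions remain. We have not decided the case $\alpha=\alpha_*$, and have not proved that $\Phi_\infty$ is unimodal. For truncated disorder we have proved convergence only at finite relative resolution. The inverse participation number has not been treated.

## Appendix A. Energies outside the band

Let $\sigma\le\sigma_0$, and let $E$ be at distance at least $n_*^{-2}\ge w$ from $[0,4]$. We show that $|\mathcal G'(E+i\eta)|\lesssim w^{-2}$.

*Case $\alpha<2$.* Write $\mathcal G(z)=i\int_0^\infty e^{izt}c(t)\,dt$, where $c(t)=N^{-1}\mathbb E\langle\mathbf 1,e^{-itH}\mathbf 1\rangle$. Expand in powers of $H_0$ by the Dyson series. A path that spends the fraction $\tau_x$ of its time at $x$ receives the averaged weight $\exp[-(\sigma t)^\alpha\sum_x\tau_x^\alpha]$. The series continues analytically in $t$.

Fix $0<\varphi_0<\pi/2$ with $\alpha\varphi_0\le\frac\pi2\min(\alpha,2-\alpha)$. For $|\varphi|\le\varphi_0$, there is a real strictly stable variable $S$ with $\mathbb Ee^{-isS}=\exp[-(\sigma s)^\alpha e^{i\alpha\varphi}]$ for $s\ge0$ [15]. Take $S$ to be a diagonal matrix of independent copies. Resumming at $t=|t|e^{i\varphi}$ gives
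$$c(t)=N^{-1}\mathbb E\langle\mathbf 1,e^{-itH_0-i|t|S}\mathbf 1\rangle .$$
The Hermitian part of the exponent is $(\operatorname{Im}t)H_0$. Thus $|c(t)|\le\exp[4\max(0,\operatorname{Im}t)]$.

Rotate the contour by $-\varphi_0$ for $E<0$, and by $\varphi_0$ for $E>4$. This gives $|\mathcal G'|\lesssim\operatorname{dist}(E,[0,4])^{-2}\le w^{-2}$.

*Case $\alpha=2$.* Use $n=\min(N,\lceil\ell\rceil)$ in section 4. Here $h\asymp\theta w$ is constant on $I$, so (11) holds directly with $X_B,R_B\asymp1/h$. Only (12) needs proof.

Let $E\le0$. The substitution $u_j\to(-1)^j\bar u_j$ reduces $E\ge4$ to this case. In a block $C$, take an interval of $t=\lfloor\delta n\rfloor$ sites. With probability at least $\frac12$, the quantity $t\max|P_j|$ is small there. On that event, $|\langle v,Dv\rangle|\le\frac12\|\nabla v\|^2$ for $v$ supported in the interval.

Let $\chi$ be a tent function on the interval. The identity $\operatorname{Re}\langle\chi^2u,Ku\rangle=0$ gives $\|\nabla(\chi u)\|^2\lesssim t^{-2}\sum_C|u_j|^2$. Consequently,
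$$t\,T_{\rm out}\lesssim\sum_j\chi_j\chi_{j+1}T(j)\le\|\chi u\|\,\|\nabla(\chi u)\|\lesssim Q_C/(ht).$$
Since $ht^2\asymp\theta$, this gives $T_{\rm in}=T_{\rm out}+Q_C\lesssim Q_C/\theta$, which is (12).

## Appendix B. Slowly varying solutions

Consider an interval of length comparable to $t\ge2$, and let $P_j$ be the partial sums of the site energies on it. With $y_j=u_{j+1}-u_j-P_ju_j$, the equation $(H-z)u=F$ becomes
$$u_{j+1}-u_j=y_j+P_ju_j,\qquad y_j-y_{j-1}=-P_{j-1}(u_j-u_{j-1})-zu_j-F_j. \tag{B.1}$$
Put $\Theta=t\max|P_j|+t^2|z|$. Call the interval *calm* if $\Theta$ is below a small absolute constant.

Let $f$ be the affine function with the initial value of $u$ and with slope equal to the initial value of $y$. On a calm interval, sum (B.1) and absorb the small terms to obtain
$$\max|u-f|+t\max|\nabla(u-f)|\lesssim\Theta\max|f|+t^2\max|F|. \tag{B.2}$$

Now take $z=0$. Choose a partition of unity $\chi_J$ at scale $t$, with first and second differences $O(t^{-1})$ and $O(t^{-2})$. On each calm support $J$ inside the chain, let $v_J$ solve $Hv_J=0$ with $f\equiv1$. Put $v=\sum\chi_Jv_J$, summed over these $J$. Then
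$$Hv=\sum[H_0,\chi_J](v_J-1)+H_0\sum\chi_J .$$
By (B.2), each retained interval contributes $O(t\Theta^2)$ to $\|\mathbf 1-v\|^2+t^4\|Hv\|^2$. Each omitted interval contributes $O(t)$.

The spectral projection of $\mathbf 1$ onto $|E|\ge t^{-2}$ has norm at most $\|\mathbf 1-v\|+t^2\|Hv\|$. Therefore
$$\int_{|E|\ge t^{-2}}A(E)\,dE\lesssim\frac tN+\mathbb E\min(1,\Theta^2)\lesssim\frac tN+\Big(\frac t\ell\Big)^{1+\alpha}. \tag{B.3}$$
The first inequality holds for any independent, identically distributed site energies. The second holds for stable disorder, by Lévy's maximal inequality.
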